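\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\ar}[1]{\rightarrow^{#1}}
\newcommand{\nar}[1]{\nrightarrow^{#1}}
\newcommand{\mv}[1]{\Rightarrow_{#1}}
\newcommand{\mvs}[1]{\Rightarrow^{*}_{#1}}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\br}[2]{[\,#1\mid #2\,]}
\newcommand{\LHOM}{\mathrm{LHOM}}

\title{Adjusted Interval Digraphs and Asteroidal Triples:\\
A Proof of the Reflexive List Homomorphism Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the list homomorphism problem for a reflexive digraph $H$ is NP-complete unless $H$ is an adjusted interval digraph, that is, unless $H$ has a min ordering. This settles a conjecture of Feder, Hell, Huang, and Rafiey, which had been verified for digraphs whose underlying graph is a tree or is complete. The result follows from a digraph analogue of the theorem of Lekkerkerker and Boland: a reflexive digraph is an adjusted interval digraph if and only if it has no digraph asteroidal triple. Consequently, the reflexive digraphs on the tractable side of Bulatov's dichotomy all have interval models, and arc-consistency solves their list homomorphism problems. In algebraic terms, every reflexive digraph with a conservative weak near-unanimity polymorphism has a conservative semilattice polymorphism.
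\end{abstract}

\section{Introduction}

All digraphs in this paper are finite. A digraph is \emph{reflexive} when every vertex carries a loop, and a graph is identified with the corresponding symmetric digraph. A linear ordering of $V(H)$ is a \emph{min ordering} of $H$ if, for any two arcs $ab$ and $a'b'$, there is also an arc from $\min(a,a')$ to $\min(b,b')$.

Min orderings have a geometric meaning. Hell, Huang, McConnell, and Rafiey \cite{hhmr} showed that the digraphs with a min ordering are the \emph{signed-interval digraphs}, a class containing interval graphs, co-threshold tolerance (co-TT) graphs, and two-directional orthogonal ray graphs. Its reflexive members are the \emph{adjusted interval digraphs} of \cite{adj}. In such a digraph each vertex $v$ is represented by two real intervals $I_v,J_v$ with a common left endpoint, and $uv$ is an arc exactly when $I_u$ meets $J_v$. Taking $I_v=J_v$ gives the interval graphs.

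Min orderings also have an algorithmic meaning. For a fixed digraph $H$, an instance of the \emph{list homomorphism problem} $\LHOM(H)$ is a digraph $G$ together with a list of vertices of $H$ for each vertex of $G$. The question is whether some arc-preserving mapping $V(G)\to V(H)$ sends every vertex into its list. When $H$ has a min ordering, the arc-consistency algorithm answers this question in polynomial time \cite{gww,book}.

For reflexive graphs, Feder and Hell \cite{fh} proved that there are no other easy cases: $\LHOM(H)$ is NP-complete whenever $H$ is not an interval graph. Our goal is to prove the corresponding statement for digraphs: \emph{if a reflexive digraph $H$ is not an adjusted interval digraph, then $\LHOM(H)$ is NP-complete.} In its ordering form, this conjecture goes back to unpublished work of Feder, Hell, and Huang, and it was already being quoted in 2007 \cite{gk}. Feder, Hell, Huang, and Rafiey \cite{adj} introduced adjusted interval digraphs in connection with it, and proved it when the underlying graph of $H$ is a tree or a complete graph. The survey \cite{larose} gives further background.

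Two general dichotomy theorems bear on the conjecture. Bulatov \cite{bulatov} proved that every list homomorphism problem is polynomial or NP-complete, with a criterion stated in terms of polymorphisms. Hell and Rafiey \cite{hr} showed that for digraphs the hard cases are those containing a \emph{digraph asteroidal triple}. Neither theorem produces an ordering. Both allow tractability to come from a semilattice operation on some pairs of vertices and from a majority operation on others, and in general the majority operation cannot be dispensed with. We show that for reflexive digraphs it can. A related theorem of Mar\'oti and Z\'adori \cite{mz} says that a reflexive digraph with a near-unanimity polymorphism has totally symmetric idempotent polymorphisms of all arities. Those polymorphisms need not respect lists, so that theorem does not give a min ordering.

Our main result is structural. Lekkerkerker and Boland \cite{lb} characterized interval graphs by the absence of asteroidal triples and of chordless cycles of length at least four. We prove that, among reflexive digraphs, adjusted interval digraphs are characterized by the absence of digraph asteroidal triples.

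\section{Digraph asteroidal triples}\label{sec:dat}

We write $x\to y$ when $xy\in E(H)$. To treat forward and backward arcs together, let $x\ar{+}y$ mean $x\to y$, and let $x\ar{-}y$ mean $y\to x$. Thus for a sign $\eps\in\{+,-\}$, the statements $x\ar{\eps}y$ and $y\ar{-\eps}x$ are the same.

A \emph{pair} is an ordered pair $(x,y)$ of distinct vertices. There is an \emph{$\eps$-step} from the pair $(x,y)$ to the pair $(x',y')$ if
\[
x\ar{\eps}x',\qquad y\ar{\eps}y',\qquad x\nar{\eps}y'.
\]
In this situation, a min ordering with $x<y$ must have $x'<y'$. The pairs and the steps form the \emph{pair digraph} $H^+$. We write $(x,y)\reach(x',y')$ if $H^+$ has a directed walk, possibly of length zero, from $(x,y)$ to $(x',y')$. An $\eps$-step from $(x,y)$ to $(x',y')$ is the same thing as a $(-\eps)$-step from $(y',x')$ to $(y,x)$. Hence
\begin{equation}\label{skew}
(x,y)\reach(x',y')\quad\text{if and only if}\quad (y',x')\reach(y,x).
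\end{equation}
A pair $(x,y)$ is \emph{invertible} if $(x,y)$ and $(y,x)$ lie in the same strong component of $H^+$. The following theorem is from \cite{adj}; Takaoka \cite{takaoka} gives another proof of its second equivalence.

\begin{theorem}[\cite{adj}]\label{thm:adj}
A reflexive digraph is an adjusted interval digraph if and only if it has a min ordering, and it has a min ordering if and only if it has no invertible pair.
\end{theorem}

We also consider triples $(x;y,z)$ with $x\notin\{y,z\}$, where $y=z$ is allowed. There is an \emph{$\eps$-step} from $(x;y,z)$ to $(x';y',z')$ if
\[
x\ar{\eps}x',\qquad y\ar{\eps}y',\qquad z\ar{\eps}z',\qquad x\nar{\eps}y',\qquad x\nar{\eps}z',
\]
and $\reach$ again denotes reachability by steps. A \emph{digraph asteroidal triple}, or \emph{DAT}, is a set of three distinct vertices with the following property: however they are named $x,y,z$, there is an invertible pair $(s,b)$ with $(x;y,z)\reach(s;b,b)$. Informally, any two of the vertices can walk to a common vertex while the third avoids them both.

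\begin{theorem}[\cite{hr}]\label{thm:hr}
If a digraph $H$ has a DAT, then $\LHOM(H)$ is NP-complete. Otherwise $\LHOM(H)$ is solvable in polynomial time.
\end{theorem}

A digraph with a DAT has an invertible pair by definition. We prove the converse for reflexive digraphs.

\begin{theorem}\label{main}
Every reflexive digraph with an invertible pair has a DAT. Hence a reflexive digraph is an adjusted interval digraph if and only if it has no DAT.
\end{theorem}

The second sentence follows from the first and Theorem~\ref{thm:adj}. Together with Theorem~\ref{thm:hr}, it gives the conjecture.

\begin{corollary}\label{dich}
Let $H$ be a reflexive digraph. If $H$ is an adjusted interval digraph, then $\LHOM(H)$ is solved in polynomial time by arc-consistency. Otherwise $\LHOM(H)$ is NP-complete.
\end{corollary}

The first sentence of Theorem~\ref{main} is proved in Sections~\ref{sec:moves}--\ref{sec:extreme}, using no outside results. We take a smallest counterexample and show that it has no nontrivial modules. This lets us find an extreme vertex $v$, which plays the part of an end of an interval model. A walk that inverts a pair containing $v$ then supplies vertices $y,z$ such that $v,y,z$ satisfy two of the three conditions for a DAT. Finally, the choice of $v$ gives the third condition.

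\section{Moves}\label{sec:moves}

Until the end of Section~\ref{sec:extreme}, $H$ is a reflexive digraph that has an invertible pair and no DAT, and has the fewest vertices among such digraphs. We fix a strong component $C$ of $H^+$ containing an invertible pair.

By \eqref{skew}, $(x,y)\in C$ if and only if $(y,x)\in C$. In this case we write $x\approx y$ and call $x$ and $y$ \emph{partners}. We write $\br{x}{yz}$ if $(x;y,z)\reach(s;b,b)$ for some partners $s,b$. This condition is symmetric in $y$ and $z$. The absence of a DAT is used in the following form:
\begin{center}
\emph{no three distinct vertices satisfy all of $\br{x}{yz}$, $\br{y}{xz}$, and $\br{z}{xy}$.}
\end{center}

A DAT of an induced subdigraph is a DAT of $H$. By minimality, no proper induced subdigraph of $H$ has an invertible pair. In particular, \emph{every vertex has a partner}, since deleting a vertex without partners would leave $C$ intact.

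Distinct vertices $x,y$ are \emph{adjacent}, or \emph{neighbors}, if $x\to y$ or $y\to x$, and \emph{non-adjacent} otherwise. They are \emph{doubly adjacent} if both arcs are present. We write $x\mapsto y$ if $x\to y$ and $y\nrightarrow x$.

For distinct vertices $y,y'$, we write $y\mv{x}y'$ if
\[
y\ar{\eps}y'\quad\text{and}\quad x\nar{\eps}y'
\]
for some $\eps$, and call this a \emph{move} of sign $\eps$. In a move, $x\notin\{y,y'\}$, and $x,y'$ are not doubly adjacent. Note that $y\mv{x}y'$ holds whenever $y'$ is adjacent to $y$ and non-adjacent to $x$. We write $y\mvs{x}y'$ if a possibly empty sequence of moves $\mv{x}$ leads from $y$ to $y'$.

Because $x$ has a loop, a move $y\mv{x}y'$ gives a step from $(x,y)$ to $(x,y')$ and a step from $(y',x)$ to $(y,x)$. We call these steps \emph{elementary}; they are the arcs of the implication graph of \cite{takaoka}. An arbitrary step from $(x,y)$ to $(x',y')$ can be replaced by at most two elementary steps, passing through $(x,y')$. Indeed, either $y=y'$ or $y\mv{x}y'$, and either $x'=x$ or $x'\mv{y'}x$. So any pair in $C$ can be joined to any other by an \emph{elementary walk} in $C$, that is, a walk of elementary steps.

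Reversing all arcs of $H$ exchanges the two signs, and leaves $C$, the moves, and the conditions $\br{x}{yz}$ unchanged. The words \emph{up to reversal} refer to this symmetry.

\begin{proposition}\label{basic}
The following statements hold.
\begin{enumerate}
\item[(a)] If $\br{x}{yz}$, then $(x,y)$ and $(x,z)$ reach $C$. If both $(x,y)$ and $(y,x)$ reach $C$, then $x\approx y$.
\item[(b)] If $y\neq x$ and $y\mvs{x}y'$, then $(x,y)\reach(x,y')$ and $(y',x)\reach(y,x)$. If $y$ and $y'$ are partners of $x$, then so is every vertex of the sequence of moves.
\item[(c)] If $y\mv{x}y'$ and $x\approx y'$, then $\br{x}{yy'}$.
\item[(d)] Let $p$ and $k$, possibly equal, be non-adjacent to $x$, with $x\approx k$. If $y\mvs{x}k$ and $p\mvs{x}k$, then $\br{x}{yp}$.
\item[(e)] If $y,y'$ are adjacent, and both are non-adjacent to $x$, then $(y,x)$ and $(y',x)$ reach each other. In particular, $x\approx y$ if and only if $x\approx y'$.
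\end{enumerate}
\end{proposition}

\begin{proof}
The first part of (a) is obtained by ignoring one coordinate of the triples. If $(y,x)$ reaches $C$, then $C$ reaches $(x,y)$ by \eqref{skew}, which gives the second part. Statement (b) follows from the definition of elementary steps, since a walk with both ends in $C$ stays in $C$. In (c) there is a step from $(x;y,y')$ to $(x;y',y')$. In (d), a vertex non-adjacent to $x$ can wait on its loop during a step of either sign, so $(x;y,p)\reach(x;k,p)\reach(x;k,k)$. In (e) we have both $y\mv{x}y'$ and $y'\mv{x}y$.
\end{proof}

\begin{lemma}\label{inout}
Suppose $a\mapsto x\mapsto b$, where $a$ and $b$ are partners of $x$. Then $\br{a}{xb}$ and $\br{b}{xa}$ hold, $\br{x}{ab}$ fails, and $b\nrightarrow a$.
\end{lemma}

\begin{proof}
We have the move $b\mv{a}x$ of sign $-$ and the move $a\mv{b}x$ of sign $+$. Proposition~\ref{basic}(c) gives $\br{a}{xb}$ and $\br{b}{xa}$, so $\br{x}{ab}$ fails. An arc $b\to a$ would give $b\mv{x}a$, and hence $\br{x}{ab}$.
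\end{proof}

Call a pair $(x,y)$ \emph{forward} if $x\mapsto y$, \emph{backward} if $y\mapsto x$, and \emph{double} if $x,y$ are doubly adjacent. Recall that in a move $y\mv{x}y'$ the vertices $x,y'$ are not doubly adjacent. Therefore an elementary step into a double pair changes the first coordinate, an elementary step out of a double pair changes the second coordinate, and no elementary step joins two double pairs.

\begin{lemma}\label{orient}
Let $X$ be a set of vertices in which any two partners are adjacent. Then no elementary walk in $C\cap(X\times X)$ contains both a forward pair and a backward pair.
\end{lemma}

\begin{proof}
Otherwise the walk contains a forward pair and a backward pair, in some order, that are either consecutive or separated by one double pair.

Suppose they are consecutive, and the step between them comes from the move $y\mv{x}y'$. Up to reversal, $y\to y'$ and $x\nrightarrow y'$, so $y'\mapsto x$. The vertex $x$ occupies the same coordinate in both pairs, and so $x\mapsto y$. Now Lemma~\ref{inout} gives $y\nrightarrow y'$, a contradiction.

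Suppose they are separated by a double pair $(x,y)$. The three pairs are then $(x',y)$, $(x,y)$, $(x,y')$, with $x\mv{y}x'$ and $y\mv{x}y'$. Up to reversal, $x'\mapsto y$ and $y'\mapsto x$. Both moves must then have sign $+$, so $x\to x'$ and $y\to y'$. Since $x\nrightarrow y'$, we have $x'\neq y'$. There is a $+$-step from $(x,y)$ to $(x',y')$ and, since $y\nrightarrow x'$, a $-$-step back. Thus $x'\approx y'$, and so $x',y'$ are adjacent. The situation is symmetric under exchanging $x,x'$ with $y,y'$, so we may assume $y'\to x'$.

The $+$-step from $(y;x,y')$ to $(y;x',x')$ shows $\br{y}{xy'}$. The move $y\mv{x}y'$ shows $\br{x}{yy'}$. Since $x\to y$ and $x\nrightarrow y'$, we have $y\mv{y'}x$, which shows $\br{y'}{xy}$. Hence $x,y,y'$ form a DAT, a contradiction.
\end{proof}

\section{Modules}\label{sec:modules}

A set $M\subseteq V(H)$ is a \emph{module} if, for each $s\notin M$ and each sign $\eps$, the relation $s\ar{\eps}m$ holds either for all $m\in M$ or for none. The use of modules to analyze forcing relations goes back to Gallai \cite{gallai}. In our setting a walk in $H^+$ can enter $M\times M$ and leave it again, and we need Lemma~\ref{orient} to control how this happens.

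\begin{lemma}\label{prime}
The digraph $H$ has no module $M$ with $1<|M|<|V(H)|$.
\end{lemma}

\begin{proof}
Suppose $M$ is such a module. By definition,
\begin{equation}\label{closed}
\text{if } y\mv{x}y' \text{ and } x,y\in M, \text{ then } y'\in M.
\end{equation}

\medskip\noindent
\emph{Claim 1. If $s\notin M$ has a partner in $M$, then $\br{s}{mm'}$ for all $m,m'\in M$.}

\smallskip
Let $m_0\in M$ be the partner, and follow an elementary walk in $C$ from $(s,m_0)$ to $(m_0,s)$. Suppose the current pair $(x,y)$ satisfies $x\notin M$, $y\in M$, and $(s;m,m')\reach(x;m,m')$, as it does initially.

If the next pair is $(x',y)$, then $x'\mv{y}x$, so $x'\notin M$ by \eqref{closed}. For some $\eps$ we have $x\ar{\eps}x'$ and $x\nar{\eps}y$. As $M$ is a module, there is an $\eps$-step from $(x;m,m')$ to $(x';m,m')$, and the three conditions persist. They also persist if the next pair is $(x,y')$ with $y'\in M$.

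The conditions fail at the end of the walk, so at some point the next pair is $(x,y')$ with $y'\notin M$. Then $y\ar{\eps}y'$ and $x\nar{\eps}y'$ for some $\eps$. As $M$ is a module, there is an $\eps$-step from $(x;m,m')$ to $(x;y',y')$. Since $x\approx y'$, Claim 1 follows.

\medskip\noindent
\emph{Claim 2. Suppose $s\notin M$ and $m,m'\in M$ satisfy $s\mv{m}m'$, $m\approx s$, and $m\approx m'$. Then any two partners in $M$ are adjacent. Moreover, either $s\mapsto m$ and $m'\mapsto m$, or $m\mapsto s$ and $m\mapsto m'$.}

\smallskip
The vertex $s$ is adjacent to every vertex of $M$. If $a,b\in M$ were non-adjacent partners, we would have $s\mv{a}b$ and $s\mv{b}a$. Then $s,a,b$ would form a DAT, by Proposition~\ref{basic}(c) and Claim 1. This proves the first assertion.

Up to reversal, $s\to m'$ and $m\nrightarrow m'$. Hence $s\to m$ and $m'\mapsto m$. If also $m\to s$, then $s\mv{m'}m$ with sign $-$, and $s,m,m'$ form a DAT in the same way. So $s\mapsto m$, and Claim 2 is proved.

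\medskip
Fix $v\in M$, and let $H'$ be the subdigraph induced by $(V(H)\setminus M)\cup\{v\}$. Let $\pi$ send all of $M$ to $v$ and fix the other vertices. Call a pair \emph{inner} if it lies in $M\times M$, and \emph{outer} otherwise. Then $\pi$ maps outer pairs to pairs of $H'$. It maps an elementary step between outer pairs either to a step of $H'$ or to a single pair.

Now consider an elementary walk in $C$ that starts at an outer pair, continues through one or more inner pairs, and ends at an outer pair. By \eqref{closed}, its first step changes the second coordinate and its last step changes the first. So it has the form
\[
(m,s),\ (m,m'),\ \dots,\ (n',n),\ (t,n),
\]
where $s,t\notin M$, $s\mv{m}m'$, and $t\mv{n}n'$. Claim 2 applies at both ends. Up to reversal, $s\mapsto m$ and $m'\mapsto m$, so the pair $(m,m')$ is backward. By Lemma~\ref{orient} with $X=M$, the pair $(n',n)$ is not forward. Claim 2 therefore gives $n\mapsto t$. Thus $s\mapsto v\mapsto t$, and $H'$ has $+$-steps from $(v,s)$ to $(t,s)$ and from $(t,s)$ to $(t,v)$. These two steps join the images of the ends of the walk.

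It follows that, for any two outer pairs in $C$, their images reach each other in the pair digraph of $H'$. A vertex outside $M$ has a partner, so $C$ contains an outer pair $(x,y)$, together with $(y,x)$. Hence the proper induced subdigraph $H'$ has an invertible pair, a contradiction.
\end{proof}

\section{An extreme vertex}\label{sec:extreme}

Some two partners are non-adjacent. Indeed, $C$ contains an elementary step, and hence a pair $(x,y)$ that is not double. If all partners were adjacent, an elementary walk from $(x,y)$ to $(y,x)$ would contradict Lemma~\ref{orient} with $X=V(H)$.

For non-adjacent partners $v,k$, define
\[
L(v,k)=\{\,y : y\mvs{v}k\,\}.
\]
Fix non-adjacent partners $v,k$ for which $|L(v,k)|$ is as large as possible. This adapts a familiar device for graphs without asteroidal triples, where one chooses a vertex whose non-neighbors induce a largest possible component. Put $L=L(v,k)$ and $R=V(H)\setminus L$. Then $k\in L$ and $v\in R$. Any sequence of moves $\mv{v}$ that ends in $L$ lies entirely in $L$.

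\begin{lemma}\label{extreme}
The following statements hold.
\begin{enumerate}
\item[(a)] If $r\in R$, $y\in L$, and $r\ar{\eps}y$, then $v\ar{\eps}y$. Consequently, every $r\in R$ is non-adjacent to $k$, and every move $y\mv{v}y'$ within $L$ is also a move $y\mv{r}y'$.
\item[(b)] The only partner of $k$ in $R$ is $v$, and every neighbor of $v$ is in $L$.
\item[(c)] If $k\mvs{v}y$, then $y\in L$ and $y\approx v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $r\ar{\eps}y$ and $v\nar{\eps}y$, then $r\mv{v}y$, which puts $r$ in $L$. The two consequences are immediate.

(b) Let $M=\{r\in R: r\approx k\}$, so that $v\in M$ and $k\notin M$. Let $r\in M$. By (a) we have $L\subseteq L(r,k)$, and maximality gives $L(r,k)=L$. If some $y\in L$ had $v\ar{\eps}y$ and $r\nar{\eps}y$, the move $v\mv{r}y$ would put $v$ in $L(r,k)=L$. Together with (a), this shows that all vertices of $M$ have the same in-neighbors and the same out-neighbors in $L$. By Proposition~\ref{basic}(e) with $x=k$, no vertex of $M$ is adjacent to a vertex of $R\setminus M$. So $M$ is a module, and $M=\{v\}$ by Lemma~\ref{prime}. Both assertions follow.

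(c) It is enough to prove $y\in L$, since then $(v,k)\reach(v,y)\reach(v,k)$. If $y\notin L$, there are $s\in L$ and $r\in R$ with $k\mvs{v}s\mv{v}r$. By (a),
\begin{equation}\label{tos}
u\mvs{r'}k\mvs{r'}s\qquad\text{for all } u\in L \text{ and } r'\in R.
\end{equation}
We have $r\neq v$, so $r$ is non-adjacent to $v$ by (b). The vertex $s$ is adjacent to $r$, and hence to $v$ by (a). Thus $s\mv{r}v$. Using \eqref{tos}, then this move, and then $k\mvs{v}r$, we obtain from Proposition~\ref{basic}(b) that
\[
(r,k)\reach(r,s)\reach(r,v)\reach(k,v).
\]

Let $Q$ be the set of vertices joined to $r$ by paths of adjacent vertices within $R$. No vertex $q\in Q$ has a partner $u\in L$. For otherwise \eqref{tos} and Proposition~\ref{basic}(e) would give
\[
(q,u)\reach(q,k)\reach(r,k)\reach(k,v),
\]
so that $r\approx k$, contrary to (b).

Let $z$ be a partner of $r$. We have just seen that $z\notin L$. Suppose $z\in Q$, and follow an elementary walk in $C$ from $(r,z)$ to $(v,k)$. Its first pair outside $Q\times Q$ consists of a vertex of $Q$ and a vertex outside $Q$ that has a neighbor in $Q$. The latter vertex is in $L$, which is impossible. Hence $z\in R\setminus Q$, and $z,r$ are non-adjacent partners. Then $s\mv{z}r$, and \eqref{tos} gives $L\cup\{r\}\subseteq L(z,r)$. This contradicts the choice of $v,k$.
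\end{proof}

Let $P$ be the set of partners of $v$ in $L$.

\begin{lemma}\label{middle}
There are $y,z\in P$ such that $k\mvs{v}y$ and $\br{v}{yz}$ fails.
\end{lemma}

\begin{proof}
Take a walk $(y_0,z_0),\dots,(y_n,z_n)$ in $C$ from $(v,k)$ to $(k,v)$, in which the step leaving $(y_j,z_j)$ has sign $\eps_j$. Let $i<n$ be the largest index with $y_i\ar{\eps_i}v$. It exists because $y_0=v$ has a loop. Put
\[
\eps=\eps_i,\qquad w=y_i,\qquad y=y_{i+1},\qquad z=z_{i+1}.
\]

For $i<j<n$ we have $y_j\nar{\eps_j}v$. In particular, none of $y_{i+1},\dots,y_n$ equals $v$. For each such $j$ there is an $\eps_j$-step from $(y_j;z_j,v)$ to $(y_{j+1};z_{j+1},v)$. So $(y;z,v)\reach(k;v,v)$, and $\br{y}{zv}$ holds. For each such $j$ we also have $y_{j+1}=y_j$ or $y_{j+1}\mv{v}y_j$. So $k\mvs{v}y$, and $y\in P$ by Lemma~\ref{extreme}(c).

Next, $w\ar{\eps}y$, $w\ar{\eps}v$, and $w\nar{\eps}z$. Hence $z\neq v$, and there is a $(-\eps)$-step from $(z;y,v)$ to $(z;w,w)$. Since $(w,z_i)\reach(w,z)\reach(y,z)$, we have $w\approx z$. Thus $\br{z}{yv}$ holds. The vertices $v,y,z$ are distinct, so $\br{v}{yz}$ fails.

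It remains to show that $z\in P$. If $z\in R$, then $k\mvs{z}y\mvs{z}k$ by Lemma~\ref{extreme}(a). As $z\approx y$, this gives $z\approx k$, contrary to Lemma~\ref{extreme}(b). So $z\in L$, and $(v,z)$ reaches $C$. By $\br{z}{yv}$, the pair $(z,v)$ also reaches $C$. Hence $z\approx v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We contradict Lemma~\ref{middle} by showing that $\br{v}{xx'}$ holds for all $x,x'\in P$.

Call a vertex \emph{far} if it is in $P$ and is non-adjacent to $v$; for instance, $k$ is far. By Proposition~\ref{basic}(d),
\begin{equation}\label{far1}
\br{v}{qx}\ \text{ holds whenever $q$ is far and $x\in L$.}
\end{equation}
If $q$ is far and $b$ is a neighbor of $v$, then $b\in L$ and $b\mv{q}v$. So both $\br{v}{qb}$ and $\br{q}{bv}$ hold, and therefore
\begin{equation}\label{far2}
\br{b}{qv}\ \text{ fails whenever $q$ is far and $b$ is a neighbor of $v$.}
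\end{equation}

By \eqref{far1}, the vertex $y$ of Lemma~\ref{middle} is not far. The sequence of moves from $k$ to $y$ lies in $P$, so it contains a move $p\mv{v}a$ in which $p$ is far and $a\in P$ is a neighbor of $v$. Up to reversal, this move has sign $+$. From now on we assume
\[
p\to a\mapsto v.
\]

\medskip\noindent
\emph{Claim 1. No vertex $b\in P$ has $v\mapsto b$.}

\smallskip
For such a vertex, Lemma~\ref{inout} gives $\br{b}{av}$ and $b\nrightarrow a$. Since also $b\nrightarrow v$, there is a $+$-step from $(b;p,v)$ to $(b;a,v)$. So $\br{b}{pv}$ holds, contrary to \eqref{far2}.

\medskip\noindent
\emph{Claim 2. If $d\in P$ is doubly adjacent to $v$, then $d$ has no far neighbor.}

\smallskip
Suppose $q$ is a far neighbor of $d$. Some elementary step in $C$ leaves the double pair $(d,v)$, and it changes the second coordinate. So there are a neighbor $w$ of $v$ and a sign $\eps$ with
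\[
d\approx w,\qquad v\ar{\eps}w,\qquad d\nar{\eps}w.
\]
We have $v\mv{d}w$. Since $v\ar{-\eps}d$ and $w\nar{-\eps}d$, we also have $v\mv{w}d$. Thus $\br{d}{vw}$ and $\br{w}{vd}$ hold, and $\br{v}{dw}$ fails.

Note that $w\neq q$, as $w$ is a neighbor of $v$. Suppose $w$ and $q$ are non-adjacent. Then $w\approx q$ by Proposition~\ref{basic}(e), and $v\mv{w}d\mv{w}q$. So $\br{w}{vq}$ holds by Proposition~\ref{basic}(d), contrary to \eqref{far2}.

Hence $q$ is adjacent to both $w$ and $d$. No sign $\delta$ has both $w\ar{\delta}q$ and $d\ar{\delta}q$, since that would give a step from $(v;d,w)$ to $(v;q,q)$. So there is a sign $\delta$ with
\[
w\ar{\delta}q,\qquad w\nar{-\delta}q,\qquad d\ar{-\delta}q,\qquad d\nar{\delta}q.
\]
In other words, $w\mapsto q\mapsto d$ or $d\mapsto q\mapsto w$. The $(-\eps)$-step from $(q;w,d)$ to $(q;v,v)$ shows that $\br{q}{wd}$ holds. This will contradict Lemma~\ref{inout} once we know that $w$ and $d$ are partners of $q$.

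By Proposition~\ref{basic}(a), it suffices to show that $(d,q)$ and $(w,q)$ reach $C$. There is a $\delta$-step from $(d,q)$ to $(v,q)\in C$. If $\eps=\delta$, then $w\ar{-\delta}v$, and there is a $(-\delta)$-step from $(w,q)$ to $(v,q)$. If $\eps=-\delta$, then $w\nar{\delta}d$ and $q\ar{\delta}d$, and there is a $\delta$-step from $(w,q)$ to $(w,d)\in C$. This proves Claim 2.

\medskip
For $x\in P$, let $\ell(x)$ be the least number of moves $\mv{v}$ leading from $x$ to $k$. For $x\in P\setminus\{k\}$, choose a move $x\mv{v}\nu(x)$ that begins such a shortest sequence. Then $\nu(x)\in P$ by Proposition~\ref{basic}(b), and $\ell(\nu(x))=\ell(x)-1$. The vertex $\nu(x)$ is not doubly adjacent to $v$, so Claim 1 gives $v\nrightarrow\nu(x)$.

Call $x\in P\setminus\{k\}$ \emph{positive} if $x\to\nu(x)$, and \emph{negative} otherwise. If $x$ is negative, its chosen move has sign $-$, so $\nu(x)\to x$ and $\nu(x)\nrightarrow v$. Then $\nu(x)$ is a far neighbor of $x$, and Claims 1 and 2 give $v\nrightarrow x$.

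We now prove $\br{v}{xx'}$ for all $x,x'\in P$ by induction on $\ell(x)+\ell(x')$. The case $x=x'=k$ is trivial. Suppose at least one of $x,x'$ is positive. In the triple $(v;x,x')$, apply $\nu$ to the positive vertices and keep the others in place. This is a $+$-step, because $v$ has no arc to a value of $\nu$, to a negative vertex, or to $k$. Suppose instead that each of $x,x'$ is negative or equal to $k$. Apply $\nu$ to the negative vertices and keep the others in place. This is a $-$-step, because the last two vertices of the new triple are far. In both cases the sum of the values of $\ell$ decreases, and the induction is complete.

This contradicts Lemma~\ref{middle}, so the counterexample $H$ does not exist.
\end{proof}

\section{Polymorphisms}

A mapping $f:V(H)^n\to V(H)$ is a \emph{polymorphism} of $H$ if $x_i\to y_i$ for all $i$ implies $f(x_1,\dots,x_n)\to f(y_1,\dots,y_n)$. It is \emph{conservative} if its value is always one of its arguments. The conservative semilattice polymorphisms are the operations $\min$ of the min orderings. A conservative operation of arity at least three is a \emph{weak near-unanimity} operation if
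\[
f(y,x,\dots,x)=f(x,y,x,\dots,x)=\dots=f(x,\dots,x,y)
\]
for all $x,y$. Conservative majority operations are examples. The next result is the algebraic form of the conjecture, and it does not depend on the assumption $\mathrm{P}\neq\mathrm{NP}$.

\begin{corollary}\label{alg}
For a reflexive digraph $H$, these conditions are equivalent.
\begin{itemize}
\item $H$ is an adjusted interval digraph.
\item $H$ has a conservative semilattice polymorphism.
\item $H$ has a conservative weak near-unanimity polymorphism.
\item $H$ has no DAT.
\end{itemize}
\end{corollary}

\begin{proof}
The first two conditions are equivalent by Theorem~\ref{thm:adj}. They imply the third, by taking the minimum of three arguments. The fourth implies the first by Theorem~\ref{main}. That the third implies the fourth is implicit in \cite{hr}, and we include the argument.

Suppose $H$ has a conservative weak near-unanimity polymorphism $f$ and a DAT $u_1,u_2,u_3$. For $i\neq j$, both $(u_i,u_j)$ and $(u_j,u_i)$ reach invertible pairs. It follows from \eqref{skew} that one strong component $C$ of $H^+$ contains all six pairs $(u_i,u_j)$ and the three invertible pairs of the DAT. So $C$ also contains $(x,y)$ and $(x,z)$ for every triple $(x;y,z)$ on the three walks defining the DAT.

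Let $(s,b)\in C$. The restriction of $f$ to $\{s,b\}$ is idempotent and is not a projection. By Post's classification \cite{post}, every such operation on two elements generates, by composition, a semilattice operation, the majority operation, or the minority operation. The same composition gives a conservative polymorphism $g$ of $H$ that acts on $\{s,b\}$ in one of these ways.

Consider a step from $(x;y,z)$ to $(x';y',z')$. If $g$ has the value $x$ on a tuple with entries from $x,y,z$, then it has the value $x'$ on the corresponding primed tuple. The same holds for steps between pairs. As $C$ is strongly connected, $g$ acts in the same way on all pairs of $C$. Since $C$ contains both $(s,b)$ and $(b,s)$, this action is not a semilattice. It is not majority either: if $g(u_1,u_2,u_3)=u_i$, then the walk belonging to $u_i$ leads to a tuple on which $g$ selects the entry that occurs only once.

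So $g$ acts as minority on all pairs of $C$. Then every $\eps$-step in $C$ from $(x,y)$ to $(x',y')$ has $y\nar{\eps}x'$, since otherwise $x=g(x,y,y)\ar{\eps}g(x',x',y')=y'$. Hence, along the three walks of the DAT, the value $x'$ also forces the value $x$. Following these walks backward gives $g(u_1,u_2,u_3)=u_i$ for each of $i=1,2,3$, which is absurd.
\end{proof}

In particular, a reflexive digraph with a conservative majority polymorphism has a min ordering. Since a DAT of an induced subdigraph is a DAT of the whole digraph, we also obtain a hardness criterion for digraphs in which only some vertices have loops.

\begin{corollary}
Let $H$ be any digraph. If the subdigraph induced by the vertices with loops is not an adjusted interval digraph, then $\LHOM(H)$ is NP-complete.
\end{corollary}

\section{Algorithms and further questions}

The test for a DAT in \cite{hr} searches a digraph on all triples of vertices. For a reflexive digraph with $n$ vertices and $m$ arcs, Theorem~\ref{main} reduces this to a search for an invertible pair, which takes $O(nm)$ time \cite{takaoka}. So the side of the dichotomy on which $H$ lies can be decided in that time. In the tractable case a min ordering can be found in $O(n^3)$ time \cite{takaoka}, and an interval model can be read from it \cite{hhmr}.

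Corollary~\ref{alg} does not extend to two reflexive relations. On $\{0,1\}^2$, consider the two equivalence relations given by equality of the first coordinate and equality of the second. Coordinatewise majority preserves both, and on these four points it is conservative. On the other hand, if $f$ is commutative and preserves both relations, then $f(00,11)$ agrees with $f(01,10)=f(10,01)$ in both coordinates. So $f$ is not conservative.

Nor can the loops be dropped. The digraph with the four arcs $vv,va,ab,bv$ has no min ordering. It has no DAT either, because no step leaves the triple $(v;a,b)$. In this example two loopless vertices are adjacent, which never happens in a co-TT graph with its loops placed as in \cite{hhmr}. We leave open whether a digraph with no DAT, in which every arc has an end with a loop, must be a signed-interval digraph.

\end{document}
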